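\documentclass[notitlepage,oneside]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\PB}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\tO}{\widetilde O}
\newcommand{\ud}{\,\mathrm d}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Counting Balanced Incomplete Block Design Incidence Matrices When the Number of Points Grows}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Montgomery found the asymptotic number of $v\times t$ incidence matrices of balanced incomplete block designs when $v$ and the block size $k$ are fixed. We obtain an asymptotic formula, uniform in $2\le k\le v/2$, as soon as the index $\lambda$ exceeds $v^2$ by a power of $\log v$. It differs from Montgomery's by the factor $e^{-v^3/(12t)}$. We also estimate the count, and show that the divisibility conditions suffice for existence, whenever $\lambda\ge Cv\log v$. For $k$ proportional to $v$, this is within a logarithmic factor of Fisher's inequality.
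\end{abstract}

\section{Introduction}

This paper counts the incidence matrices of block designs when the number of points, the block size and the number of blocks may all grow together. We build a random matrix one row at a time. The chance that a new row fits the earlier ones is the return probability of a random walk, and we estimate these probabilities and multiply them.

\begin{defn}
Let $V_{v,k}$ be the set of vectors in $\{0,1\}^v$ with $k$ ones. A $v\times t$ matrix with columns in $V_{v,k}$ is a \emph{balanced incomplete block design (BIBD) incidence matrix} if all pairs of distinct rows have the same inner product $\lambda$. The number of these matrices is $\Psi_{v,k,t}$.
\end{defn}

Columns are ordered and may repeat. All rows have the same sum $r$, and
\[ r=t\frac kv,\qquad \lambda=t\frac{k(k-1)}{v(v-1)}. \]
We call $(v,k,t)$ \emph{admissible} if these two numbers are positive integers. Complementation gives $\Psi_{v,k,t}=\Psi_{v,v-k,t}$, so we assume $2\le k\le v/2$. Put $d=\binom v2$ and
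\[ G_{v,k,t}=\frac{\binom vk^t}{\sqrt{(2\pi t)^{d-1}f(v,k)}},\qquad
f(v,k)=\frac{2}{(v(v-1))^{d}}\left(\frac{(k-1)(v-k-1)}{v-3}\right)^{d-v}\left(\frac{k(v-k)}{v-2}\right)^{d-1}. \]

Montgomery \cite{M} proved that $\Psi_{v,k,t}\sim G_{v,k,t}$ for fixed $v,k$ and admissible $t\to\infty$. Kuperberg, Lovett and Peled \cite{KLP} proved a Gaussian formula for designs without repeated blocks. It allows every $k$, and requires $\min(t,\binom vk-t)\ge v^{C}$ for an unspecified constant $C$. For fixed $k$ and $\lambda$, Keevash \cite{K} estimated the logarithm of the number of designs. Admissibility is known to imply existence in the range of \cite{KLP}, and, by theorems of Wilson, when $\lambda$ is large in terms of $v,k$ \cite{W1} or $v$ is large in terms of $k,\lambda$ \cite{W2}.

Explicit ranges are known for the related problem of counting $n\times t$ partial Hadamard matrices. The method of de Launey and Levin \cite{DL}, on which \cite{M} is modeled, applies when $t/n^{12}\to\infty$. Canfield lowered the exponent to $4$ (see \cite{D}). Davis \cite{D} lowered it to $3$, found the first correction for $t\ge Cn^3$, and left smaller $t$ open. For designs with $k$ proportional to $v$, our first theorem reaches $t=v^{2+o(1)}$ and our second reaches $t=O(v\log v)$.

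\begin{thm}\label{main}
There is an absolute constant $C$ such that, if $(v,k,t)$ is admissible, $2\le k\le v/2$ and $\lambda\ge Cv^2(\log v)^C$, then
\[ \Psi_{v,k,t}=G_{v,k,t}\exp\left(-\frac{v^3}{12t}+O\left(\frac{v^2(\log\lambda)^C}{\lambda}\right)\right), \]
with an absolute implied constant.
\end{thm}

\begin{thm}\label{exist}
There is an absolute constant $C$ such that, if $(v,k,t)$ is admissible, $2\le k\le v/2$ and $\lambda\ge Cv\log v$, then $\Psi_{v,k,t}>0$ and
\[ -C\le\frac1{v^2}\log\frac{\Psi_{v,k,t}}{G_{v,k,t}}\le C\left(1+\frac{v\log^2v}{\lambda}+\frac{\log k\,\log v}{k}\right). \]
\end{thm}

\begin{cor}\label{almost}
For all but $O(N^{19/10})$ of the pairs with $2\le k\le v/2$ and $v\le N$, a design exists for every admissible $t$.
\end{cor}

Theorem \ref{main} contains Montgomery's theorem. It also shows that, for $\lambda\ge v^{2+\epsilon}$ and $v\to\infty$, his formula remains true exactly when $t/v^3\to\infty$. The new factor matches, to first order, Davis's correction for partial Hadamard matrices. As a bound uniform in $k$, the error term is sharp up to logarithms. Indeed $\Psi_{v,2,t}=t!/(\lambda!)^d$, so for $k=2$ Stirling's formula gives $\log(\Psi/G)\sim-d/(12\lambda)$ as $v,\lambda\to\infty$.

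Theorem \ref{exist} should be compared with Fisher's necessary condition $t\ge v$. It gives $\log(\Psi/G)=o(v^2\log v)$ when $k\to\infty$ and $\lambda/(v\log v)\to\infty$, and the order $v\log v$ cannot be lowered in this statement. To see this, let $v\equiv3\pmod4$ be a large prime, $k=(v-1)/2$, and $t\le\frac14v\log v$ a multiple of $v$. Repeating the Paley design gives $\Psi\ge1$, whereas $\log G\le-cv^2\log v$.

As in \cite{M}, let $Y$ have independent columns $y^{(1)},\dots,y^{(t)}$, uniform on $V_{v,k}$. If $\mathcal D$ is the event that $Y$ is a BIBD incidence matrix, then
\begin{equation}\label{count}
\Psi_{v,k,t}=\binom vk^t\,\PB(\mathcal D).
\end{equation}
Montgomery evaluates $\PB(\mathcal D)$ by one Fourier integral in dimension $d$. We use $v-1$ integrals of dimension less than $v$, one for each row but the last. For Theorem \ref{main} these oscillate mildly enough to be expanded. For Theorem \ref{exist} they do not, and we remove the oscillation by comparing two independent copies of a row.

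Several devices come from elsewhere. Ferber, Jain and Zhao \cite{FJZ} exposed rows successively to bound the number of Hadamard matrices from above. Maximum-entropy tilting was used for counting by Barvinok and Hartigan \cite{BH}. Inequality \eqref{selfnorm} is of the self-normalized type studied in \cite{BT}. The iteration in Section \ref{S:upper} is in the spirit of Nash \cite{N}, and Lemma \ref{vector} is in the spirit of Pinelis \cite{P}.

Section \ref{S:row} describes the walk attached to a row, and Section \ref{S:extreme} studies where its characteristic function is large. Sections \ref{S:lower} and \ref{S:upper} bound its return probability, and Section \ref{S:near} evaluates it asymptotically. Section \ref{S:det} recovers $f(v,k)$, and Section \ref{S:proof} proves the theorems.

\section{Anatomy of a Row}\label{S:row}

The letters $C,c$ denote positive absolute constants that may change from line to line; subscripted constants are fixed. Set $p=k/v$ and $\ell=\log\lambda$. We always assume
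\begin{equation}\label{standing}
\lambda\ge Av\ell\quad\text{and}\quad\lambda\ge A,
\end{equation}
where the absolute constant $A$ is chosen last. The hypothesis of either theorem implies this. Note that $\lambda\asymp rp$, $rk\asymp\lambda v$ and $t\le\lambda^3$. We write $|\cdot|$ for the Euclidean norm of a vector, matrix or tensor.

At \emph{stage} $m$, the first $m$ rows have been exposed. The stage is \emph{balanced} if these rows have sum $r$ and pairwise inner products $\lambda$. Equivalently, with $y$ uniform on $V_{v,k}$,
\begin{equation}\label{exact}
\sum_aF(y^{(a)})=t\,\E F(y)\quad\text{for all polynomials $F$ of degree at most $2$ in }y_1,\dots,y_m.
\end{equation}
For $0\le m\le v-2$ put $n=v-m$, $m'=\min(m,v-3)$, $M=m'+1$ and
\[ Z(y)=(1,y_1,\dots,y_{m'}),\qquad\rho(y)=\frac{k-y_1-\dots-y_m}{n},\qquad w=\rho(1-\rho). \]
A subscript $a$ denotes evaluation at column $a$. The next row $x$ has independent entries with means $\rho_a$. Call column $a$ \emph{active} if $w_a>0$. On the other columns $x_a=\rho_a$, and we require this of every law for $x$ used below.

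Let $X(x)=\sum_ax_aZ_a$ and $b=(r,\lambda,\dots,\lambda)\in\Z^M$. At a balanced stage, \eqref{exact} gives $X(\rho)=b$, and the next stage is balanced if and only if $X(x)=b$. When $m=v-2$ we have omitted one equation, but it follows from the others because $y_1+\dots+y_{v-2}=k-1$ on active columns. If stage $v-1$ is balanced, then \eqref{exact} shows that the forced last row completes an incidence matrix. So the quantities to estimate are
\[ P_m=\PB\big(X(x)=b\mid\text{the first $m$ rows}\big),\qquad0\le m\le v-2. \]

Let $v'=v-2$, $k'=k-1$ and $p'=k'/v'$, and let $\E'$ and $\PB'$ refer to a uniform $z\in V_{v',k'}$. Its covariance matrix is $\sigma(I-\one\one^T/v')$, where
\[ \sigma=\frac{(k-1)(v-k-1)}{(v-2)(v-3)}\asymp p'\asymp p,\qquad\sigma\le\frac12. \]
Since $w=\frac{n-1}n\PB(y_{v-1}=1,y_v=0\mid y_1,\dots,y_m)$, every function $F$ of the first $m$ coordinates satisfies
\begin{equation}\label{bias}
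\E[wF]=\E w\cdot\E'F,\qquad\E w=\frac{n-1}n\cdot\frac{k(v-k)}{v(v-1)}.
\end{equation}
Put $W=t\,\E w\in[r/4,r]$, $\tau=W\sigma\asymp\lambda$ and $\Gamma=\sigma^{-1}\E'ZZ^T$. We use the dual norms $\|\theta\|^2=\theta^T\Gamma\theta$ and $\|\xi\|_*^2=\xi^T\Gamma^{-1}\xi$. For $\theta=(\theta_0,\dots,\theta_{m'})$, set $\theta_i=0$ for $i>m'$, and let $\bar\theta$ be the average of $\theta_1,\dots,\theta_{v'}$. Then
\begin{align}
\theta\cdot Z(z)&=\theta_0+k'\bar\theta+\sum_{i=1}^{v'}(\theta_i-\bar\theta)(z_i-p'),\label{linear}\\
\|\theta\|^2&=\sigma^{-1}(\theta_0+k'\bar\theta)^2+\sum_{i=1}^{v'}(\theta_i-\bar\theta)^2,\label{norm}\\
\|\xi\|_*^2&=\sigma\xi_0^2+\sum_{i=1}^{m'}(\xi_i-p'\xi_0)^2+\frac1{v'-m'}\Big(\sum_{i=1}^{m'}(\xi_i-p'\xi_0)\Big)^2,\label{dual}
\end{align}
and $\det\Gamma=\sigma^{-1}(1-m'/v')$. The Gaussian prediction for $P_m$ is
\[ g_m=(2\pi\tau)^{-M/2}(\det\Gamma)^{-1/2}=e^{O(v)}\lambda^{-M/2}. \]

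\begin{lemma}\label{geometry}
(a) Active columns have $\|Z_a\|_*^2\le k$.

(b) Nonzero $\theta\in\Z^M$ have $\|\theta\|^2\ge1/2$.

(c) Every point of $\R^M$ is within $\sqrt M$ of $\Z^M$ in the norm $\|\cdot\|_*$.

(d) On $V_{v,k}$ we have $\theta\cdot Z(y)=\alpha+\theta'\cdot(y-p\one)$, where $\alpha,\theta'$ are linear in $\theta$ and $|\alpha|,|\theta'|\le2\|\theta\|$.
\end{lemma}

\begin{proof}
Part (a) is Cauchy--Schwarz in \eqref{linear}. Part (b) follows from \eqref{norm} and $\theta_{v'}=0$. For (c), round coordinate $0$ first. Then choose the other integers in turn so that, for the error $\xi$, the partial sums of $\xi_i-p'\xi_0$ stay in $[-\frac12,\frac12]$, and use \eqref{dual}. For (d), take $\theta'_i=\theta_i-\bar\theta$ for $1\le i\le v$ and $\alpha=\theta_0+k'\bar\theta+(1-2p)\bar\theta$, and note that $|\bar\theta|=|\theta_{v'}-\bar\theta|\le\|\theta\|$.
\end{proof}

Let $\dist(\theta)$ be the $\|\cdot\|$-distance from $\theta$ to $2\pi\Z^M$. Up to a null set, $\Omega=\{\theta:\dist(\theta)=\|\theta\|\}$ is a fundamental domain. Write $\phi_a=\theta\cdot Z_a$ and $\varphi_a=\E e^{i\phi_a(x_a-\rho_a)}$. Then $|\varphi_a|^2=1-2w_a(1-\cos\phi_a)$, and at a balanced stage
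\begin{equation}\label{fourier}
P_m=(2\pi)^{-M}\int_\Omega\prod_a\varphi_a\ud\theta,\qquad|\varphi_a|\le1-w_a(1-\cos\phi_a).
\end{equation}

\section{Extreme Values of the Characteristic Function}\label{S:extreme}

We show that the integrand in \eqref{fourier} is usually small away from $2\pi\Z^M$. We begin with a single random column.

\begin{lemma}\label{population}
If $\dist(\theta)\ge1$, then $\E'(1-\cos\theta\cdot Z)\ge c\sigma$.
\end{lemma}

\begin{proof}
Write $\phi=\theta\cdot Z(z)$, and suppose the expectation is $\epsilon\sigma$ with $\epsilon$ small. If $[\cdot]$ denotes distance to $2\pi\Z$, then $\E'[\phi]^2\le C\epsilon\sigma$. Exchanging $z_i$ and $z_{v'}$ preserves the law of $z$, and changes $\phi$ by $\pm\theta_i$ with probability $2\sigma$. Hence $[\theta_i]^2\le C\epsilon$. Reducing modulo $2\pi$, we may assume $|\theta_i|\le1/2$ for $i\ge1$.

Generate $z$ by choosing $k'$ random disjoint pairs $\{i,j\}$ and then one element of each. Let $\Xi$ be the sum of $(\theta_i-\theta_j)^2$ over these pairs. Its mean is $\mu=\frac{2k'}{v'-1}\sum_{i=1}^{v'}(\theta_i-\bar\theta)^2\ge\Var\phi$. The joint law of two of the pairs is at most $6$ times the product of their laws, so $\E\Xi^2\le\mu+6\mu^2$. The inequality $\min(\Xi,1)\ge\Xi/K-\Xi^2/(4K^2)$ with $K=1+6\mu$ now gives
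\[ \epsilon\sigma\ge1-|\E'e^{i\phi}|\ge\E(1-e^{-\Xi/8})\ge c\min(\mu,1). \]
Thus $\Var\phi\le C\epsilon\sigma$, and so $[\E'\phi]^2\le C\epsilon\sigma$. After changing $\theta_0$ by a multiple of $2\pi$, we have $\|\theta\|^2=\sigma^{-1}\E'\phi^2\le C\epsilon$. Therefore $\epsilon\ge c$.
\end{proof}

\begin{defn}
For $\omega\in[0,1]^t$, let $Q_\omega(\theta)=\sum_a\omega_a(1-\cos\phi_a)$. We call $\omega$ \emph{$\kappa$-rich} if $Q_\omega(\theta)\ge\kappa\lambda$ whenever $\dist(\theta)\ge1$.
\end{defn}

If $0<\|\theta\|<1$ and $j=\lceil1/\|\theta\|\rceil$, then $\dist(j\theta)\ge1$ by Lemma \ref{geometry}(b). Also $Q_\omega(j\theta)\le j^2Q_\omega(\theta)$. So richness implies
\begin{equation}\label{rich}
Q_\omega(\theta)\ge\tfrac14\kappa\lambda\min(1,\|\theta\|^2)\ \text{ on }\Omega,\qquad\sum_a\omega_aZ_aZ_a^T\succeq\tfrac12\kappa\lambda\Gamma.
\end{equation}
We will combine this with the following consequence of \eqref{standing}:
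\begin{equation}\label{gauss}
\int_\Omega e^{-c\lambda\min(1,\|\theta\|^2)}\ud\theta\le e^{Cv}g_m.
\end{equation}
Each $Q_\omega$ is periodic and $tv$-Lipschitz for the maximum norm. Its minimum over $\{\dist\ge1\}$ is therefore within $1$ of its minimum over a fixed subset of at most $\lambda^{Cv}$ points, which we call the \emph{net}.

We need richness to persist when the entries of a row are dependent. The following condition suffices.

\begin{defn}
A law for the next row is \emph{diffuse} if
\[ \E e^{\eta\cdot(x-\rho)}\le4e^{2\sum\eta_a^2}\ \text{ for }\max|\eta_a|\le\lambda,\qquad
\E e^{\eta\cdot(x-\rho)}\le4e^{16\sum w_a\eta_a^2}\ \text{ for }\max|\eta_a|\le\tfrac18. \]
\end{defn}

The original law, with independent entries, is diffuse.

\begin{prop}\label{persist}
There are absolute constants $0<\kappa_0\le1\le C_0$ such that the following holds whenever each row is drawn from a diffuse law, which may depend on the earlier rows. With probability at least $1-e^{-c\lambda}$, the weights $(w_a)$ are $\kappa_0$-rich at every stage. With probability at least $1-1/\lambda$, at every stage
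\begin{equation}\label{spread}
\sum_{a\in B}Z_aZ_a^T\preceq C_0v\ell\,\Gamma\quad\text{for all sets $B$ of at most $v$ columns.}
\end{equation}
\end{prop}

\begin{proof}
Fix a stage and a point $\theta$ of the net. Let $F=w(1-\cos\theta\cdot Z)\in[0,1]$. By \eqref{bias} and Lemma \ref{population}, $t\,\E F\ge c\lambda$. Let $U_{a,i}$ be the value of $\E[F\mid y_1,\dots,y_i]$ on column $a$. Put $s=1/128$ and $h(u)=-su-64s^2u^2$, so that $|h'|\le2s$ on $[0,1]$.

Let $\Delta_a$ be the difference between the two possible values of $U_{a,i+1}$, or $0$ if the column is inactive. With $x,\rho,w$ taken at stage $i$,
\[ h(U_{a,i+1})-h(U_{a,i})=\eta_a(x_a-\rho_a)-64s^2w_a\Delta_a^2, \]
where $\eta_a$ depends only on the earlier rows and $|\eta_a|\le2s|\Delta_a|$. So each row multiplies $\E\exp\sum_ah(U_{a,i})$ by at most $4$. Markov's inequality shows that $\sum_aF_a\le t\,\E F/4$ has probability at most $4^ve^{-st\E F/2}$. A union bound proves the first claim.

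Next fix a stage, a set $B$, a unit vector $\beta\in\R^B$ and $\theta$ with $\|\theta\|=1$. In Lemma \ref{geometry}(d),
\[ \theta'\cdot(y-p\one)=\sum_{i<v}\gamma_i\big(y_i-\E[y_i\mid y_1,\dots,y_{i-1}]\big),\qquad\gamma_i=\theta_i'-\frac1{v-i}\sum_{j>i}\theta_j'. \]
Comparing variances by \eqref{bias} gives $\sum\gamma_i^2\le2|\theta'|^2\le8$. So $U=\sum_{a\in B}\beta_a(\phi_a-\alpha)$ satisfies $\E e^{\sqrt{v\ell}\,U}\le4^ve^{16v\ell}$. Also $|\alpha\sum\beta_a|\le2\sqrt v$. Apply Markov's inequality and a union bound over the stage, over $B$, and over $\frac14$-nets of the two unit spheres. There are at most $v(t+1)^v9^{2v}$ choices, and \eqref{spread} follows.
\end{proof}

\section{Lower Bounds for a Row}\label{S:lower}

Call a stage \emph{good} if it is balanced, $(w_a)$ is $\kappa_0$-rich, and \eqref{spread} holds. In this section we fix a good stage and construct a diffuse law on the solutions of $X(x)=b$.

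We first treat symmetric walks. Call a set $S$ of active columns \emph{typical} if it has at most $8r$ elements and its indicator is $\kappa_0/8$-rich. For independent uniform signs $\varepsilon_a$, let $X_S=\frac12\sum_{a\in S}\varepsilon_aZ_a$.

\begin{lemma}\label{symmetric}
There is $c_1>0$ such that, if $S$ is typical and $\frac12\sum_SZ_a\in\Z^M$, then:

(a) $\PB(X_S=\xi)\ge\frac12\PB(X_S=0)>0$ for all $\xi\in\Z^M$ with $\|\xi\|_*^2\le c_1\lambda$;

(b) $\E[\exp(\sum_S\eta_a\varepsilon_a)\mid X_S=0]\le2\exp(2\sum_S\eta_a^2)$ for all real $\eta$.
\end{lemma}

\begin{proof}
Fix an even smooth function $\psi$ supported in $[-\frac32,\frac32]$, with $0\le\psi(\phi)\le-\log|\cos(\phi/2)|$ and equality on the right for $|\phi|\le1$. Set
\[ V(\theta)=\sum_S\psi(\phi_a),\qquad\mathcal B=\{\|\theta\|^2\le1/(2C_0\ell)\}\subset\Omega,\qquad J=\int_{\mathcal B}e^{-V}\ud\theta. \]
On the smaller ball $\|\theta\|^2\le M/\lambda$, the average of $V$ is at most $Crk/\lambda\le Cv$ by Lemma \ref{geometry}(a). Jensen's inequality gives $J\ge e^{-Cv}g_m$. Writing $Q_S$ for $Q_{\one_S}$, we get from \eqref{rich} and \eqref{gauss} that
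\begin{equation}\label{off}
\int_{\Omega\setminus\mathcal B}e^{-Q_S/4}\ud\theta\le e^{Cv-c\lambda/\ell}g_m\le J/100.
\end{equation}

For $\theta\in\mathcal B$, \eqref{spread} shows that fewer than $v$ columns have $|\phi_a|>1$. Hence
\[ \nabla^2V\succeq\frac14\sum_SZ_aZ_a^T-C\sum_{|\phi_a|>1}Z_aZ_a^T\succeq c\lambda\Gamma. \]
The Brascamp--Lieb inequality \cite{BL} says that a density proportional to $e^{-V}$ on a convex body, with $\nabla^2V\succeq H\succ0$, has covariance at most $H^{-1}$. Apply it to the even law $\nu=J^{-1}e^{-V}\one_{\mathcal B}$ and to all its exponential tilts. This gives
\[ \E_\nu(\theta\cdot\xi)^2\le C\|\xi\|_*^2/\lambda,\qquad\E_\nu e^{\theta\cdot\xi}\le e^{C\|\xi\|_*^2/\lambda}. \]
In particular $\nu(\max_S|\phi_a|>1)\le2te^{-c\lambda/k}\le1/100$.

The characteristic function of $X_S$ is $\prod_S\cos(\phi_a/2)$. Its modulus is at most $e^{-V}$ and at most $e^{-Q_S/4}$, and it equals $e^{-V}$ when $\max_S|\phi_a|\le1$. Fourier inversion gives
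\[ \big|(2\pi)^M\PB(X_S=\xi)-J\,\E_\nu\cos(\theta\cdot\xi)\big|\le3J/100, \]
which proves (a). For (b), the function to invert is $\prod_S\cosh(\eta_a+i\phi_a/2)$. If $u\ge\max(\cos^2(\phi/2),1/3)$, then
\[ |\cosh(\eta+i\phi/2)|^2=\cos^2(\phi/2)+\sinh^2\eta\le u(1+3\sinh^2\eta)\le ue^{3\eta^2}. \]
Take $u=e^{-2\psi(\phi)}$ on $\mathcal B$ and $u=e^{-\sin^2(\phi/2)}$ elsewhere. By \eqref{off}, the integral is at most $1.01J\exp(2\sum_S\eta_a^2)$.
\end{proof}

Next we pass to walks that are not symmetric. Two independent copies of such a walk differ by a symmetric one, and this bounds the second differences of its log-probabilities.

\begin{lemma}\label{harnack}
Let $q\in[0,1]^t$ agree with $\rho$ on inactive columns, and suppose that
\[ X(q)=b,\qquad\sum_a\big(|q_a-\rho_a|-w_a/2\big)^+\le\kappa_0\lambda/8. \]
Let $x,x'$ be independent rows with independent entries of means $q_a$, and let $S=\{a:x_a\ne x_a'\}$. Then $S$ is typical with probability at least $1-e^{-c\lambda}$, and $\PB(X(x)=b)=e^{O(v)}g_m$.
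\end{lemma}

\begin{proof}
The weights $q_a(1-q_a)$ are $\kappa_0/4$-rich and sum to at most $2r$. Columns belong to $S$ independently with probabilities $2q_a(1-q_a)$. Chernoff's bound and the net give the first claim.

Let $H(u)=\PB(X(x)=u)$. Fourier inversion, \eqref{rich} and \eqref{gauss} give $H\le H_0:=e^{Cv}g_m$. Put $D(u)=1+\log(H_0/H(u))\ge1$. Given $x+x'$, the differences $x_a-x_a'$ on $S$ are independent uniform signs. So for integer vectors $u,\xi$ with $\|\xi\|_*^2\le c_1\lambda$, Lemma \ref{symmetric}(a) gives
\[ H(u+\xi)H(u-\xi)=\E\big[\one_{X(x+x')=2u}\,\PB(X_S=\xi\mid S)\big]\ge\tfrac12\big(H(u)^2-e^{-c\lambda}\big). \]
Consequently there is $c_2>0$ such that
\[ D(u+\xi)+D(u-\xi)\le2D(u)+2\quad\text{whenever }D(u)\le c_2\lambda. \]
For such $u$, suppose that $\Delta=D(u+\xi)-D(u)\ge4$. By induction,
\[ D(u-(j-1)\xi)-D(u-j\xi)\ge\Delta-2j\ge\Delta/2\qquad(1\le j\le\Delta/4). \]
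Since $D$ is positive, summing gives $D(u)\ge\Delta^2/16$. Whether or not $\Delta\ge4$, we conclude that
\begin{equation}\label{lipschitz}
\sqrt{D(u+\xi)}\le\sqrt{D(u)}+2.
\end{equation}

Now $\E\|X(x)-b\|_*^2\le2rk$, so half the mass of $H$ lies within distance $C\sqrt{v\lambda}$ of $b$. By Lemma \ref{geometry}(c) and a comparison of volumes, this ball has at most $e^{Cv}/g_m$ lattice points. One of them, $u_0$, therefore has $D(u_0)\le Cv$. Rounding points of the segment from $u_0$ to $b$ gives a lattice path with $O(\sqrt v)$ steps, each of length at most $\sqrt{c_1\lambda}$. Along this path, \eqref{lipschitz} keeps $D\le Cv\le c_2\lambda$. Hence $D(b)\le Cv$.
\end{proof}

Conditioning on $X(x)=b$ may shift the mean of the row, and such shifts could accumulate. We cancel them by tilting.

\begin{prop}\label{kernel}
At a good stage there is a diffuse law $K$ supported on $\{X(x)=b\}$ such that
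\[ \E_K\log^+\frac{g_mK(x)}{\PB(x)}\le Cv, \]
where $\PB(x)$ is the original conditional law of the row.
\end{prop}

\begin{proof}
For real vectors $h$ indexed by the active columns, let
\[ F(h)=\E\big[e^{h\cdot(x-\rho)}\one_{X(x)=b}\big],\qquad\Lambda(h)=\sum_a\Lambda_a(h_a),\qquad\Lambda_a(s)=\log\E e^{s(x_a-\rho_a)}. \]
The function $F$ is constant on cosets of the subspace $\{(\theta\cdot Z_a)_a\}$. Since $\Lambda$ is strictly convex and tends to infinity, it has a unique minimizer on each coset. We represent the coset by that $h$. The tilted means $q_a=\rho_a+\Lambda_a'(h_a)$ then satisfy $X(q)=b$. From $\Lambda_a''\le w_a+|\Lambda_a'|$ we get
\[ \Lambda_a(h_a)\ge\int_0^{|q_a-\rho_a|}\frac{s\ud s}{w_a+s}\ge\frac16\big(|q_a-\rho_a|-w_a/2\big)^+. \]
So on the compact set of cosets with $\Lambda(h)\le\kappa_0\lambda/48$, Lemma \ref{harnack} gives $F(h)=e^{\Lambda(h)+O(v)}g_m$. On the boundary of this set, $F(h)>1\ge F(0)$ by \eqref{standing}. Thus $F$ has an interior minimum $h$.

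Let $K_0$ be the corresponding product law with means $q_a$, conditioned on $X(x)=b$. The equation $\nabla F(h)=0$ says that $K_0$ has mean exactly $\rho$. For $U=h\cdot(x-\rho)$ we have $\E_{K_0}U=0$ and $\E_{K_0}e^{-U}=F(0)/F(h)\le e^{Cv}$. Hence $\E_{K_0}U^+=\E_{K_0}U^-\le Cv$. Since $K_0(x)/\PB(x)=e^U/F(h)$, the stated bound holds for $K_0$. It still holds after conditioning on an event of probability at least $3/4$.

Draw $x,x'$ independently from $K_0$. By Lemma \ref{harnack}, the set $S$ where they differ is atypical with probability at most $e^{Cv-c\lambda}g_m^{-2}\le\epsilon^2$, where $\epsilon=e^{-c'\lambda}$ and $c'>0$ is absolute. Conditioning on $x+x'$ and using Lemma \ref{symmetric}(b) gives
\[ \E\big[\one_{S\text{ typical}}\,e^{L(x,x')}\big]\le2,\qquad L(x,x')=\sum_a\big(\eta_a(x_a-x_a')-2\eta_a^2(x_a+x_a'-2x_ax_a')\big). \]
Let $K$ be $K_0$ conditioned on those $x$ with $\PB(S\text{ atypical}\mid x)\le\epsilon$. They have total mass at least $1-\epsilon$. Given such an $x$ and that $S$ is typical, each $x_a'$ has mean within $2\epsilon$ of $\rho_a$. Since $L$ is affine in $x'$ and $\epsilon t\lambda^2$ is small, Jensen's inequality gives $\E_Ke^{L(x,\rho)}\le4$ for $\max|\eta_a|\le\lambda$. That is,
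\begin{equation}\label{selfnorm}
\E_K\exp\sum_a\Big(\eta_a(x_a-\rho_a)-2\eta_a^2\big[2w_a+(1-2\rho_a)(x_a-\rho_a)\big]\Big)\le4.
\end{equation}
The square bracket lies in $[0,1]$, which gives the first condition for being diffuse. For the second, given $|\eta_a'|\le1/8$, solve $\eta_a-2(1-2\rho_a)\eta_a^2=\eta_a'$ with $|\eta_a|\le2|\eta_a'|$ and substitute in \eqref{selfnorm}.
\end{proof}

\section{Upper Bounds for a Row}\label{S:upper}

For an upper bound on $\PB(\mathcal D)$ we cannot discard an event of probability $e^{-c\lambda}$, which may exceed $\PB(\mathcal D)$ itself. We therefore use an argument that does not require richness.

\begin{lemma}\label{dense}
Let $\nu$ be a law on $\{0,1\}^{m'}$ that is at most $e^D$ times the product Bernoulli$(p')$ law. Let $L$ be even, with $Lp$ larger than an absolute constant. The alternating sum of $L$ independent samples from $\nu$ vanishes with probability at most $C^v(Lp)^{-m'/2+CD/p}$.
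\end{lemma}

\begin{proof}
Expose the samples together, one coordinate at a time. Given the past, the $L$ bits in coordinate $i$ are independent, with some means $q_1,\dots,q_L$. Let $E_i$ be the event that their alternating sum is zero. Let $R_i$ be the Bernoulli$(p')$ probability of the observed bits divided by their conditional probability. Then $\prod_iR_i\ge e^{-DL}$, and conditionally $\E R_i\le1$. Set $\alpha=C\log(Lp)/(Lp)\le1/2$.

If half of the $q_j$ lie in $[p'/2,3/4]$, Fourier inversion gives $\PB(E_i)\le C/\sqrt{Lp}$. H\"older's inequality then gives $\E[\one_{E_i}R_i^\alpha]\le\PB(E_i)^{1-\alpha}\le C/\sqrt{Lp}$. Otherwise
\[ \E R_i^{1/2}=\prod_j\Big(\sqrt{p'q_j}+\sqrt{(1-p')(1-q_j)}\Big)\le e^{-cLp}, \]
so $\E R_i^\alpha\le e^{-2c\alpha Lp}\le1/\sqrt{Lp}$. Multiplying these conditional bounds yields $e^{-\alpha DL}\PB(\bigcap E_i)\le(C/\sqrt{Lp})^{m'}$.
\end{proof}

\begin{prop}\label{upper}
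For each $m$, outside an event of probability at most $v^{-1}\prod_jg_j$, stage $m$ is unbalanced or
\[ P_m\le g_m\exp\left(Cv\left(1+\frac{v\ell^2}\lambda+\frac{\ell\log k}k\right)\right). \]
\end{prop}

\begin{proof}
Expose the columns in order. Let $I_j$ be the average over $\Omega$ of $\prod_{a\le j}(1-w_a(1-\cos\phi_a))$, and let $\nu_j$ be the probability measure with density proportional to this product. At a balanced stage $P_m\le I_t$. Also
\[ I_{j+1}=I_j\big(1-w_{j+1}\eta_j(Z_{j+1})\big),\qquad\eta_j(Z)=\int(1-\cos\theta\cdot Z)\ud\nu_j. \]
Let $\log(1/\delta)=2+Cv^2\ell/W$, and let $s_j$ be the least $s$ with $\PB'(\eta_j(Z)\le s)\ge\delta$. Call column $j+1$ \emph{wasted} if $\eta_j(Z_{j+1})<s_j$. By \eqref{bias}, the conditional mean of $\delta^{-w_{j+1}\one_{\rm wasted}}$ is at most $1+\E w$. So the wasted columns have total weight $\sum w_a\le W/2$, except with probability $e^W\delta^{W/2}\le v^{-1}\prod g_j$. At a balanced stage the total weight is $W$, so we may assume that the unwasted weight is at least $W/2$.

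A Binomial$(v',p')$ variable equals $k'$ with probability at least $c/\sqrt k$. Hence Lemma \ref{dense} applies to $\PB'(\,\cdot\mid\eta_j(Z)\le s_j)$ with $D=\log(C\sqrt k/\delta)$. Let $\Phi$ be the characteristic function of $Z$ under that law, and fix an even $L_0$ equal to a large constant times $v$. If $L\ge L_0$ is even and $s_j\le v/L$, Jensen's inequality and Fourier inversion give
\[ e^{-2v}\le(1-s_j)^L\le\int|\Phi|^L\ud\nu_j\le I_j^{-1}C^v(Lp)^{-\beta},\qquad\beta=m'/2-CD/p. \]
Thus, with $J_L=(e^2C)^v(Lp)^{-\beta}$, we have $s_j>v/L$ whenever $I_j>J_L$.

Let $L$ run through $L_0,2L_0,4L_0,\dots$ up to the largest value $L_*\le W/16$. We claim that $I_t\le J_{L_*}$. This is trivial if $\beta\le0$. Otherwise suppose it fails, and assign to each $j$ the least $L$ with $I_j>J_L$. If column $j+1$ is unwasted, it lowers $\log I_j$ by at least $w_{j+1}v/L$. The values of $\log I_j$ assigned to a given $L$ lie in an interval of length at most $v$, or $Cv\ell$ if $L=L_0$. The unwasted weight is therefore at most
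\[ CL_0\ell+\sum_L(L+1)\le Cv\ell+4L_*<W/2, \]
a contradiction. The proposition follows, since $L_*p\asymp\lambda$, $g_m=e^{O(v)}\lambda^{-(m'+1)/2}$ and $1\le D/p\le C(v\log k/k+v^2\ell/\lambda)$.
\end{proof}

\section{Estimates Near the Maximal Set}\label{S:near}

In this section we also assume $\lambda\ge Av^2\ell^A$, as the hypothesis of Theorem \ref{main} allows. The notation $\tO(\cdot)$ hides a factor $C\ell^C$ with $C$ independent of $A$. We will evaluate $\log P_m$ to within $\tO(\epsilon_m)$, where
\[ \epsilon_m=\frac{v^2}{\lambda n}\ge\frac v\lambda\ge\frac{v^3}{r^2}. \]
A quantity is \emph{negligible} if it is at most $e^{-c\ell^2}$. It stays negligible when multiplied by a fixed power of $\lambda$. We require two technical lemmas.

\begin{lemma}\label{quadratic}
Let $\bar y=y-p\one$ and $F=\bar y^TH\bar y+h\cdot\bar y$, with $|H|,|h|\le1$. Then $\E|F-\E F|^j\le p\,j!\,(C\ell)^j$ for integers $j\ge2$. The same holds for $z-p'\one$ under $\E'$.
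\end{lemma}

\begin{proof}
Take $H$ symmetric. The Laplacian of the Johnson graph on $V_{v,k}$ has spectral gap $v$ \cite{DS}, so
\[ \Var F\le\frac1{2v}\E\sum_{i,j}y_i(1-y_j)\big((2H\bar y+h)_j-(2H\bar y+h)_i+H_{ii}+H_{jj}-2H_{ij}\big)^2. \]
This is at most $C\E|H\bar y|^2+Cp\le Cp$. For independent Bernoulli$(p)$ entries, the Hanson--Wright \cite{RV} and Hoeffding inequalities say that $F$ deviates from its mean by $s$ with probability at most $Ce^{-cs}$. Conditioning on $\sum y_i=k$ costs a factor of at most $v+1$. So on $V_{v,k}$ we have $\PB(|F-\E F|>s)\le v^{-1}e^{-cs}$ for $s\ge C\ell$. Use the variance below this threshold and the tail bound above it. The proof for $z$ is the same.
\end{proof}

\begin{lemma}\label{vector}
Let $\xi_1,\dots,\xi_t$ be independent copies of a random vector with $|\xi|\le R$. Suppose that $\E|H\cdot\xi|^j\le j!\,s^2\beta^{j-2}$ for all unit vectors $H$ and integers $j\ge2$. Then, with probability at least $1-2e^{-L}$,
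\[ \Big|\sum_a(\xi_a-\E\xi)\Big|^2\le C\big(t\,\E|\xi|^2+LR^2+Lts^2+L^2\beta^2\big). \]
\end{lemma}

\begin{proof}
We may assume $\E\xi=0$. By Chernoff's bound, $\sum|\xi_a|^2\le B^2:=C(t\,\E|\xi|^2+LR^2)$ except with probability $e^{-L}$. The function $F(u)=\sqrt{B^2+|u|^2}$ satisfies $F(u+\xi)\le F(u)+u\cdot\xi/F(u)+|\xi|^2/(2B)$. Applying this along the partial sums gives $|\sum\xi_a|\le\frac32B+\sum H_a\cdot\xi_a$, where the $H_a$ are predictable and $|H_a|\le1$. Bernstein's martingale inequality bounds the last sum.
\end{proof}

Put $u=\Gamma^{-1/2}Z$, so that $\E'uu^T=\sigma I$. The second and third cumulants of the walk are described by
\[ N_m=\tau^{-1}\sum_aw_au_au_a^T-I,\qquad T_m=\tau^{-3/2}\sum_aw_a(1-2\rho_a)u_a^{\otimes3}. \]
Let $\zeta=mp-y_1-\dots-y_m$. Then $|\zeta|\le n$, $\E\zeta^2\le pn$ and $\rho=p+\zeta/n$. On active columns,
\begin{equation}\label{polys}
w=p(1-p)+\frac{(1-2p)\zeta}n-\frac{\zeta^2}{n^2},\qquad|u|^2=\sigma M+a_0+a_1\zeta+\frac{a_2\zeta^2}n,
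\end{equation}
with nonrandom $a_0,a_1,a_2=O(1)$. To check the second formula, use \eqref{dual}. For $m\le v-3$ it gives
\[ |u|^2=\sigma+mp'(1-p')+(1-2p')\zeta'+\frac{\zeta'^2}{n-2},\qquad\zeta'=m(p-p')-\zeta, \]
and $0\le p-p'\le1/v$. For $m=v-2$ it gives $|u|^2=\sigma M$.

Call a column \emph{tame} at stage $m$ if $|\zeta|\le\ell^2(1+\sqrt{pn})$. Bernstein's inequality holds for sampling without replacement \cite{H}, so a uniform column is tame at all stages except with negligible probability.

\begin{defn}
Stage $m$ is \emph{regular} if it is balanced, all columns are tame, $(w_a)$ is $\kappa_0$-rich, and $|N_m|^2+|T_m|^2\le\ell^{C_1}\epsilon_m$.
\end{defn}

\begin{prop}\label{regular}
For a suitable absolute constant $C_1$, the probability that some stage is balanced and has only tame columns, but is not regular, is at most $e^{-v^2\ell^2}$.
\end{prop}

\begin{proof}
Richness is handled by Proposition \ref{persist}. For the rest we apply Lemma \ref{vector} with $L=2v^2\ell^2$. By \eqref{linear} and Lemma \ref{geometry}(d), we have $|u|^2\le Ck$, and Lemma \ref{quadratic} applies to linear and quadratic forms in $u$, under both $\E$ and $\E'$.

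If $pn\ge1$, put $\omega=w-\E w$ and $\E''=\E$. If $pn<1$, put $\omega=w$ and $\E''=\E'$. Let $\xi=\omega\,(uu^T-\E''uu^T)$. At a balanced stage, \eqref{exact} gives $\tau N_m=\sum_a(\xi_a-\E\xi)$. Now redefine $\omega$ to be zero on columns that are not tame; this changes $t\,\E\xi$ negligibly. Then $\omega=\tO(\sqrt{p/n})$ in the first case and $\omega=\tO(1/n)$ in the second. In both cases, using \eqref{bias} for the second,
\[ \omega=\tO(n^{-1/2}),\qquad\E[\omega^2F(u)]\le\tO(p/n)\,\E''F(u)\quad\text{for }F\ge0. \]
So Lemma \ref{vector} applies with $\E|\xi|^2=\tO(pk^2/n)$, $R^2=\tO(k^2/n)$, $s^2=\tO(p^2/n)$ and $\beta^2=\tO(1/n)$. It gives $\tau^2|N_m|^2=\tO(\lambda v^2/n)$, as required.

Next let $\xi=w(1-2\rho)u^{\otimes3}$. For a unit tensor $H$ with matrix slices $H_i$, on active columns,
\[ |H\cdot u^{\otimes3}|\le\sqrt k\Big(\sum_i(u^TH_iu-\sigma\tr H_i)^2\Big)^{1/2}+\sigma\Big|\sum_iu_i\tr H_i\Big|. \]
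Here $\sigma^2\sum_i(\tr H_i)^2\le\sigma^2v\le Ck$. By Lemma \ref{quadratic} and Minkowski's inequality, the right side has $L^j(\PB')$ norm at most $Cj\ell\sqrt k$. So we may take $\E|\xi|^2\le pk^3$, $R^2=k^3$, $s^2=\tO(pk)$ and $\beta^2=\tO(k)$. This gives $|\sum(\xi_a-\E\xi)|^2=\tO(\lambda v^3)$.

Finally, Cauchy--Schwarz and Lemma \ref{quadratic} give $|\E'[(1-2\rho)u_i(uu^T-\sigma I)]|=\tO(p)$ for each $i$, and $|\E'[(1-2\rho)u]|\le\sqrt\sigma$. Hence $t|\E\xi|=\tO(Wp\sqrt v)=\tO(\lambda\sqrt v)$. Altogether $|T_m|^2=\tO(v/\lambda)$.
\end{proof}

We can now evaluate the integral \eqref{fourier}. We also record how little the conditioning moves the mean of the row.

\begin{lemma}\label{edgeworth}
At a regular stage,
\begin{equation}\label{expansion}
\log P_m=\log g_m-\frac{M^2}{4t}-\frac12\tr N_m+\tO(\epsilon_m).
\end{equation}
Moreover $\E[x_a\mid X(x)=b]=\rho_a+w_a\delta_a$, where $\delta_a^2\le1/v$ and $\sum_aw_a\delta_a^2=\tO(v^2/r)$.
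\end{lemma}

\begin{proof}
Sums and maxima are over active columns unless indicated. Let $\Sigma=\sum w_aZ_aZ_a^T=\tau\Gamma^{1/2}(I+N_m)\Gamma^{1/2}$, and put
\[ \hat Z_a=\Sigma^{-1/2}Z_a,\qquad K_a=|\hat Z_a|^2,\qquad\hat g=g_m\det(I+N_m)^{-1/2}. \]
We have $|N_m|\le\frac12n^{-1/2}$. So $K_a\le Cv/r$ and $\log\hat g=\log g_m-\frac12\tr N_m+\tO(\epsilon_m)$. By \eqref{polys} and tameness, $K_a-M/W=\tO((\sqrt k+k/\sqrt n)/\lambda)$. Hence
\[ \Delta^2:=\sum w_a(K_a-M/W)^2=\tO(\epsilon_m). \]
By \eqref{exact}, $\sum_{a=1}^t(w_a-\E w)^2\le\sum_{a=1}^t(\rho_a-p)^2\le r/n$. Since $\sum w_aK_a=M$, it follows that
\begin{equation}\label{leverage}
\sum w_a^2K_a^2=\frac{M^2}t+\sum_{a=1}^t\Big(w_aK_a-\frac Mt\Big)^2=\frac{M^2}t+\tO(\epsilon_m).
\end{equation}

Substitute $\gamma=\Sigma^{1/2}\theta$, so that $\phi_a=\gamma\cdot\hat Z_a$ and $\sum w_a\phi_a^2=|\gamma|^2$. In what follows, expectations involving $\gamma$ are standard Gaussian. Define the central region
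\[ \mathcal C=\{|\gamma|^2\le v\ell^2,\ \max\phi_a^2\le\ell^2v/r\}\subset\Omega. \]
Where $|\gamma|^2>v\ell^2$ in $\Omega$, \eqref{rich} gives $Q_w\ge cv\ell^2$, while $\hat g\ge\lambda^{-Cv}$. Elsewhere $Q_w\ge|\gamma|^2/2-v\ell^2\max\phi_a^2$, and
\[ \sum_a\E\big[e^{v\ell^2\phi_a^2}\one_{\phi_a^2>\ell^2v/r}\big] \]
is negligible because $v\ell^2K_a\le1/8$. Thus $\hat g^{-1}(2\pi)^{-M}\int_{\Omega\setminus\mathcal C}e^{-Q_w}\ud\theta$ is negligible. So is the Gaussian measure of the complement of $\mathcal C$.

The cumulants of $x_a$ are $\kappa_{3,a}=w_a(1-2\rho_a)$, $\kappa_{4,a}=w_a(1-6w_a)$ and $\kappa_{5,a}=O(w_a)$. On $\mathcal C$, the remainder in $\log\varphi_a$ after the fifth order is $O(w_a\phi_a^6)$. So there
\[ \sum\log\varphi_a=-\tfrac12|\gamma|^2+F_0-i\beta\cdot\gamma+R(\gamma)+\tO(v^3/r^2), \]
where $F_0=\frac18\sum\kappa_{4,a}K_a^2$, $\beta=\frac12\sum\kappa_{3,a}K_a\hat Z_a$ and
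\[ R=-\frac i6\sum\kappa_{3,a}(\phi_a^3-3K_a\phi_a)+\frac1{24}\sum\kappa_{4,a}(\phi_a^4-3K_a^2)+\frac i{120}\sum\kappa_{5,a}\phi_a^5. \]
Each of these three terms has mean zero. The first has second absolute moment $\frac16|\sum\kappa_{3,a}\hat Z_a^{\otimes3}|^2\le C|T_m|^2$. For the others, use the Gaussian Poincar\'e inequality and $|\sum w_ah_a\hat Z_a|^2\le\sum w_ah_a^2$; this bounds their variances by $C\sum w_aK_a^3\le Cv^3/r^2$. Therefore $\E|R|^2=\tO(\epsilon_m)$. On $\mathcal C$ the real part of $R$ is at most $1$, so $e^R=1+R+O(|R|^2)$. Extending the integrals to all $\gamma$ by Cauchy--Schwarz, we obtain
\begin{equation}\label{shift}
P_m=\hat g\,e^{F_0}\Big(e^{-|\beta|^2/2}\big(1+\E R(\gamma-i\beta)\big)+\tO(\epsilon_m)\Big).
\end{equation}

Put $\beta_a=\beta\cdot\hat Z_a$. In the inner product with weights $w_a$, the vector $(2\beta_a)$ is the orthogonal projection of $((1-2\rho_a)K_a)$ onto $\{(\theta\cdot Z_a)_a\}$. This subspace contains $(1-2\rho_a)$. Hence
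\[ 4|\beta|^2=\sum w_a(1-4w_a)K_a^2+O(\Delta^2),\qquad\beta_a=O(v/r)+\beta_a', \]
where $\sum w_a\beta_a'^2\le\Delta^2$ and $|\beta_a'|\le\Delta\sqrt{K_a}$. In particular $|\beta|$ and all $|\beta_a|$ are at most $1$. Computing the Gaussian moments of $\phi_a-i\beta_a$ gives
\[ |\E R(\gamma-i\beta)|\le C\sum w_a(K_a^3+|\beta_a|^3)=\tO(\epsilon_m). \]
Also $F_0-|\beta|^2/2=-\frac14\sum w_a^2K_a^2+O(\Delta^2)$. Now \eqref{leverage} and \eqref{shift} give \eqref{expansion}, and show that $P_m\asymp\hat g$.

To compute $w_a\delta_aP_m$, replace $\varphi_a$ in \eqref{fourier} by $w_ae^{-i\rho_a\phi_a}(e^{i\phi_a}-1)$. This has modulus at most $2w_a$, and on $\mathcal C$ it equals $w_a\varphi_a(i\phi_a+O(\phi_a^2))$. Since $(2\pi)^{-M}\int_{\mathcal C}\prod|\varphi_a|\ud\theta\le CP_m$, we get
\[ |\delta_a|\le C\ell\sqrt{v/r}\le v^{-1/2},\qquad\delta_a=\vartheta\cdot Z_a+O(\ell^2v/r), \]
for a vector $\vartheta$ that does not depend on $a$. The conditioning forces $\sum w_a\delta_aZ_a=0$. So $\sum w_a\delta_a^2\le C\ell^2(v/r)\sum w_a|\delta_a|$, and Cauchy--Schwarz finishes the proof.
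\end{proof}

\section{The Product of the Determinants}\label{S:det}

The Gaussian predictions for the rows multiply to exactly Montgomery's expression.

\begin{lemma}\label{product}
$\displaystyle\binom vk^t\prod_{m=0}^{v-2}g_m=G_{v,k,t}$.
\end{lemma}

\begin{proof}
We have $g_m^{-2}=(2\pi W)^M\sigma^{m'}(1-m'/v')$. Over $0\le m\le v-2$,
\[ \sum M=d-1,\qquad\sum m'=d-v,\qquad\prod\Big(1-\frac{m'}{v'}\Big)=\frac{(v-2)!}{(v-2)^{v-1}},\qquad\prod\Big(\frac{n-1}n\Big)^M=\frac2{v!}. \]
Therefore
\[ \prod g_m^{-2}=\left(\frac{2\pi t\,k(v-k)}{v(v-1)}\right)^{d-1}\frac{2\sigma^{d-v}}{v(v-1)(v-2)^{v-1}}=(2\pi t)^{d-1}f(v,k).\qedhere \]
\end{proof}

\section{Proof of the Main Theorems}\label{S:proof}

By \eqref{count} and Lemma \ref{product}, $\Psi_{v,k,t}/G_{v,k,t}=\PB(\mathcal D)/\prod g_m$.

\begin{proof}[Proof of the lower bound in Theorem \ref{exist}]
Build a matrix by using the law of Proposition \ref{kernel} at good stages and the original law at all others. Call the resulting law $\mathbb K$. Every row is diffuse. By Proposition \ref{persist}, with probability at least $3/4$, richness and \eqref{spread} hold throughout. In that case every stage is good by induction, and $Y\in\mathcal D$.

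The sum of $\log^+(g_mK(x)/\PB(x))$ over the good stages has mean at most $Cv^2$. By Markov's inequality, with $\mathbb K$-probability at least $1/2$ we have both $Y\in\mathcal D$ and $\PB(Y)\ge e^{-4Cv^2}\,\mathbb K(Y)\prod g_m$. Summing over these $Y$ gives the bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We compare two laws. Let $\mu_1=\PB(\,\cdot\mid\mathcal D)$. Let $\mu_2$ draw the rows in turn, conditioning on $X(x)=b$ at regular stages and using the original law at all others. Let $\mathcal G\subset\mathcal D$ consist of the matrices whose stages $0,\dots,v-2$ are all regular.

We first show that $\mathcal G$ has negligible complement under both laws. Both have density at most $e^{Cv^2\ell}$ with respect to $\PB$, by the lower bound just proved and by Lemma \ref{edgeworth} respectively. So the event in Proposition \ref{regular} is negligible under both, and only tameness remains to be checked. Under $\mu_1$ each column is uniform, because $\mathcal D$ is invariant under row permutations. For $\mu_2$, let $B\subset V_{v,k}$, and let $U_i$ be $\PB(y\in B\mid y_1,\dots,y_i)$ evaluated on column $a$. The likelihood ratio of each new entry has second moment $1+w_a\delta_a^2\le1+1/v$, where $\delta_a=0$ at irregular stages. By Cauchy--Schwarz, each row multiplies $\E_{\mu_2}\sqrt{U_i}$ by at most $\sqrt{1+1/v}$. Hence $\mu_2(y^{(a)}\in B)\le2\sqrt{\PB(y\in B)}$, which suffices.

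On $\mathcal G$ we have $\PB(\mathcal D)\mu_1(Y)=\mu_2(Y)\prod P_m$. Two applications of Jensen's inequality give
\begin{equation}\label{sandwich}
\log\mu_2(\mathcal G)+\E_{\mu_2}\Big[\sum\log P_m\,\Big|\,\mathcal G\Big]\le\log\PB(\mathcal D)\le-\log\mu_1(\mathcal G)+\E_{\mu_1}\Big[\sum\log P_m\,\Big|\,\mathcal G\Big].
\end{equation}
Since $\sum M^2=v^3/3+O(v^2)$ and $\sum\epsilon_m=\tO(v^2/\lambda)$, Lemma \ref{edgeworth} shows that on $\mathcal G$,
\begin{equation}\label{total}
\sum\log P_m=\sum\log g_m-\frac{v^3}{12t}-\frac12\sum\tr N_m+\tO(v^2/\lambda).
\end{equation}

It remains to average the traces. We have $\tr N_m=\tau^{-1}\sum_a(w_a|u_a|^2-\E[w|u|^2])$. By \eqref{polys}, $w|u|^2$ is a polynomial in $\zeta$ of degree at most $4$. By \eqref{exact}, only its terms of degrees $3$ and $4$ contribute, and these are $O(|\zeta|^3/n^2)$. So there is a function $\chi$ on $V_{v,k}$ with
\[ \sum_m\tr N_m=\sum_a\big(\chi(y^{(a)})-\E\chi\big)\quad\text{on }\mathcal D. \]
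It satisfies $|\chi|\le C$ everywhere, and $\chi=\tO((1+p^{3/2}\sqrt v)/\lambda)$ on columns that are tame at all stages. Conditioning on $\mathcal G$ changes the mean of the right side negligibly. Under $\mu_1$ that mean is zero.

Under $\mu_2$, consider the relative entropy of each column with respect to the uniform law. By the chain rule and convexity, these entropies sum to at most $\E_{\mu_2}\sum_m\sum_aw_a\delta_a^2=\tO(v^3/r)$. By the Pinsker and Cauchy--Schwarz inequalities, the corresponding total variation distances sum to $\tO(\sqrt{v^3/p})$. The mean under $\mu_2$ is therefore
\[ \tO\left(\frac{\sqrt{v^3/p}+pv^2}\lambda\right)=\tO(v^2/\lambda), \]
since $p\ge1/v$. Substituting \eqref{total} into \eqref{sandwich} completes the proof.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{exist}]
If $\lambda\ge Cv^4$, the bound follows from Theorem \ref{main}. Otherwise $\ell=O(\log v)$. The exceptional events of Proposition \ref{upper} have total probability at most $\prod g_m$. By successive conditioning, the probability that $\mathcal D$ occurs and every $P_m$ obeys the bound of that proposition is at most the product of those bounds. Adding the two contributions gives the result.
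\end{proof}

\begin{proof}[Proof of Corollary \ref{almost}]
Admissibility forces $\lambda\ge k(k-1)/\gcd(k(k-1),v(v-1))$. The denominator is at most the product of the four numbers $\gcd(k-i,v-j)$ with $i,j\in\{0,1\}$. Each of these exceeds $N^{1/10}$ for at most $\sum_{s>N^{1/10}}(N/s)^2=O(N^{19/10})$ pairs. Also $k<N^{9/10}$ for at most $N^{19/10}$ pairs. For all other pairs $\lambda\ge N^{7/5}/2$, so Theorem \ref{exist} applies when $N$ is large.
\end{proof}

\section{Conclusion}

Our approach differs from that of \cite{DL,M,D} in two ways. First, exposing rows divides the correction $v^3/(12t)$ into terms $M^2/(4t)$, which are small even when their sum is large. This is what carries the asymptotic formula below the cubic range. Second, comparing two copies of a row gives a lower bound with no Gaussian approximation, which is what carries existence down to $\lambda=O(v\log v)$.

Several questions are left open. Between $\lambda\approx v\log v$ and $\lambda\approx v^2$ we estimate only the logarithm of $\Psi_{v,k,t}$. When $k$ is much smaller than $v$, Fisher's inequality asks only that $\lambda$ be about $k^2/v$ or more, and we do not claim that our range for existence is close to optimal there. Finally, our designs may have repeated blocks, and we have not carried the results over to the simple designs counted in \cite{KLP}.

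\end{document}
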